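\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand\kk{\Bbbk}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\bA{\mathbb A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\dd{\mathrm d}

\begin{document}

\title{Automorphism groups of skew polynomial rings in three variables}
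\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators for the full automorphism group of a PI skew polynomial ring in three variables that has small ozone group and is not Calabi--Yau. These rings, on which the discriminant gives no information, include $\kk_p[x_1,x_2,x_3]$ for every root of unity $p\neq\pm1$. Every automorphism is a product of a graded one and of automorphisms that fix a variable or, for special parameters, a coordinate of the commutative subring $\kk[x_1x_3,x_2]$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Alev and Chamarie \cite{AC} determined the automorphisms of $\kk_p[x_1,\dots,x_n]$ when $p$ is not a root of unity. At roots of unity, Ceken, Palmieri, Wang and Zhang \cite{CPWZ} used the discriminant to show that many skew polynomial rings have very few automorphisms. Neither method reaches $\kk_p[x_1,x_2,x_3]$ at a root of unity, and Chan, Gaddis, Won and Zhang \cite[Introduction]{CGWZ1} single out the description of its automorphism group as an open problem. We find generators for this group when $p\ne\pm1$.

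Throughout, $\kk$ is algebraically closed of characteristic zero, and $S=\kk_{\mathbf p}[x_1,x_2,x_3]$ has relations $x_jx_i=p_{ij}x_ix_j$, where the $p_{ij}$ are roots of unity. The \emph{ozone group} $O$ consists of the automorphisms that fix the center of $S$ pointwise. It is generated by the diagonal maps $\phi_i\colon x_j\mapsto p_{ij}x_j$ \cite{CGWZ1,CGWZ2}.

If $O$ contains a reflection, then a subgroup of finite index in $\Aut(S)$ fixes some $x_i$ up to a scalar \cite[Theorem 0.4 and the proof of Proposition 1.8]{CGWZ1}. The difficult case is the remaining one, in which $O$ is \emph{small}. There every variable can be moved by automorphisms of arbitrarily large degree, as in a commutative polynomial ring.

\begin{hypothesis}\label{hyp}
The group $O$ is small; equivalently, all $p_{ij}$ with $i\ne j$ have the same order $\ell$ \cite[Proposition 3.2]{CGWZ1}. The algebra $S$ is not Calabi--Yau; equivalently, $x_1x_2x_3$ is not central \cite[Theorem 0.10]{CGWZ1}.
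\end{hypothesis}

Call an index $i$ \emph{resonant} if $x_i$ commutes with $x_1x_2x_3$. If two indices are resonant, so is the third. Thus Hypothesis~\ref{hyp} allows at most one, which we number $2$. We then say that $S$ is resonant. This means that $p_{12}=p_{23}$, so that $\kk[x_1x_3,x_2]$ is a commutative polynomial ring. A \emph{coordinate} of a polynomial ring is a member of some set of algebraically independent generators.

\subsection{Generators}

\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp}. Then $\Aut(S)$ is generated by
\begin{enumerate}
\item the graded automorphisms,
\item the automorphisms that fix one of $x_1,x_2,x_3$, and
\item when $S$ is resonant, the automorphisms that fix a normal element of $S$ which is a coordinate of $\kk[x_1x_3,x_2]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $p\neq\pm1$ be a root of unity. Then $\Aut(\kk_p[x_1,x_2,x_3])$ is generated by the three families in Theorem~\ref{main}.
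\end{corollary}

\subsection{Equivariant polynomial automorphisms}

Let $O$ act by the same diagonal matrices on the commutative ring $R=\kk[x_1,x_2,x_3]$, and let $\Aut^O(R)$ be its centralizer in $\Aut(R)$. By an \emph{eigenvector} we always mean a common eigenvector of $O$. Theorem~\ref{main} is deduced from the following result.

\begin{theorem}\label{comm}
Assume Hypothesis~\ref{hyp}. Then $\Aut^O(R)$ is generated by the diagonal torus and the stabilizers in $\Aut^O(R)$ of $x_1,x_2,x_3$ and, in the resonant case, of the eigenvectors that are coordinates of $\kk[x_1x_3,x_2]$.
\end{theorem}

This reduces the problem from dimension three to dimension two. Indeed, the stabilizer of each listed element $f$ acts faithfully on the generic fiber of $f$, which is a plane or a surface $XZ=P(Y)$ over $\kk(f)$. The automorphisms of those surfaces are known by the theorems of Jung and van der Kulk \cite{vdE} and of Makar-Limanov \cite{ML,Da}.

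Shestakov and Umirbaev \cite{SU} proved that the elementary automorphisms do not generate $\Aut(R)$. The closest predecessor of Theorem~\ref{comm} is Trushin's generating set for the automorphisms that preserve a $\ZZ$-grading of $R$ \cite{Tr}. In that setting the quotient by the torus has dimension two, whereas a finite group gives no such reduction.

\subsection{Method and scope}

We simplify a coordinate system by lowering a degree function, in the spirit of the space of valuations of Lamy and Przytycki \cite{LP}. Each step is steered by a locally nilpotent derivation that preserves the relations among leading forms, an idea of Bonnet and V\'en\'ereau \cite{BV}. The moves themselves are related to Freudenburg's local slice construction \cite{Fr,Da}. They soon produce elements that no longer generate $R$. The main new tool, Theorem~\ref{exit}, recovers generators of $R$ whenever the moves come to a halt.

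Sections~\ref{s1} and~\ref{s2} set up the language, and Section~\ref{s3} proves Theorem~\ref{exit}. Section~\ref{s4} carries out the reduction, and Section~\ref{s5} proves the results above. We do not settle the Calabi--Yau case, which includes $p=-1$, or the cancellation problem mentioned in \cite{CGWZ1}; see Section~\ref{s6}.

\section{Preliminaries}\label{s1}

Hypothesis~\ref{hyp} is in force from now on. Let $\chi_i\in\widehat O$ be the character of $x_i$. Then $O\cong(\ZZ/\ell)^2$, and any two of the $\chi_i$ form a basis of $\widehat O$. The nontrivial elements of $O_i=\ker\chi_i=\langle\phi_i\rangle$ fix exactly the $x_i$-axis $C_i\subset\bA^3=\Spec R$. Elements outside the $O_i$ fix only the origin. The index $i$ is resonant if and only if $\det\phi_i=1$.

\begin{lemma}\label{twist}
Theorem~\ref{comm} implies Theorem~\ref{main}, and it suffices to prove Theorem~\ref{comm} for $\kk=\CC$.
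\end{lemma}

\begin{proof}
The abelianization of $S$ is the coordinate ring of $C_1\cup C_2\cup C_3$. Hence every $\sigma\in\Aut(S)$ preserves $\mathfrak m=S_{\ge1}$ and induces a graded automorphism of $\gr_{\mathfrak m}S=S$. After composing with its inverse, we may assume that $\sigma$ is trivial on $\mathfrak m/\mathfrak m^2$. Since $O$ is normal in $\Aut(S)$ and acts faithfully on $\mathfrak m/\mathfrak m^2$, it then commutes with $\sigma$.

The $p_{ij}$ define an alternating bicharacter on $\widehat O$, so $S$ is the twist of the $\widehat O$-graded ring $R$ by a $2$-cocycle. The two products have the same $O$-equivariant automorphisms, and eigenvectors are normal in $S$. In the resonant case $\kk[x_1x_3,x_2]$ is graded by the cyclic group $\langle\chi_2\rangle$, on which the cocycle is a coboundary. So the same eigenvectors are coordinates for both products.

Finally, a given automorphism is defined over a countable algebraically closed subfield of $\kk$, which embeds in $\CC$. A factorization of given length and degrees is a solution of finitely many polynomial equations over that subfield. Apply the Nullstellensatz.
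\end{proof}

From now on $\kk=\CC$, $K=\operatorname{Frac}R$ and $\omega=\dd x_1\wedge\dd x_2\wedge\dd x_3$. We use the following known results.
\begin{enumerate}
\item[(F1)] If $\CC[U,V]/(P)$ is a polynomial ring in one variable, then $P$ is a coordinate \cite{AM}. The same holds over a principal ideal domain containing $\QQ$ \cite{RS}.
\item[(F2)] Let $P\in\CC[U,V]$ be a coordinate with partial degrees $a,b\ge1$. Its Newton polygon lies in the triangle with vertices $1,U^a,V^b$. The terms on the long edge form a scalar multiple of $(U-cV^{b/a})^a$ or of $(U^{a/b}-cV)^b$, with integer exponents and $c\ne0$. This is a form of Jung's theorem \cite{vdE}.
\item[(F3)] Let $P_1,P_2$ be nonconstant polynomials over a field $k$ of characteristic zero. If the surfaces $XZ=P_i(Y)$ are $k$-isomorphic, then $P_2(Y)=\gamma P_1(\alpha Y+\beta)$ for some $\alpha,\gamma\in k^\times$ and $\beta\in k$ \cite{Da}.
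\item[(F4)] In a domain $B$ over $\CC$, the elements $g$ for which $B[1/g]$ is finitely generated form, together with $0$, a radical ideal \cite{DK}.
\end{enumerate}

A \emph{degree function} $d$ is the negative of a real valuation of $K/\CC$. We write $\bar b$ for the leading form of $b$, and $e\le d$ if $e(b)\le d(b)$ for all $b\in R$. We call $d$ \emph{proper} if $d\ge\varepsilon\deg$ on $R$ for some $\varepsilon>0$.

Suppose $K=\CC(y_1,y_2,y_3)$, and let $M$ be the group of Laurent monomials in the $y_i$. We say that $d$ is \emph{monomial} in the $y_i$ if the degree of a polynomial in them is the largest degree of its terms. Leading forms are then regarded as elements of $\CC(M)$. Such a $d$ is \emph{generic} if it is injective on $M$.

For monomial $d$, put $\omega_M=\bigwedge_i\dd\log y_i$ and $A(d)=d(\omega/\omega_M)$. The operators $y_i\partial/\partial y_i$ do not raise degrees, so
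\begin{equation}\label{jac}
\omega=g\;\dd\log g_1\wedge\dd\log g_2\wedge\dd\log g_3\quad\Longrightarrow\quad A(d)\le d(g).
\end{equation}
In particular $A(d)$ does not depend on the choice of the $y_i$.

Let $D$ be a nonzero locally nilpotent derivation (LND) of $R$. The maximum $\deg_dD$ of $d(Db)-d(b)$ over $b\in K^\times$ is attained at some $y_i$. So $D$ induces a nonzero homogeneous LND $\bar D$ of $\gr_dR$, its \emph{leading part}. For generic $d$ this is a Demazure root, as we now recall.

\begin{lemma}\label{root}
Let $d$ be generic. There are a homomorphism $h\colon M\to\ZZ$ and $\mu\in M$ with $h(\mu)=-1$ such that, up to a scalar, $\bar D(u)=h(u)\mu u$ for all $u\in M$. The function $h$ is nonnegative on the leading monomials of $R$ and vanishes on two independent ones. If $u_0$ is the leading monomial of $\omega/\omega_M$, then $h(u_0)=1$.
\end{lemma}

\begin{proof}
Homogeneity gives the formula, with $h$ taking values in $\CC$. By local nilpotence, each leading monomial $u$ of $R$ satisfies $h(u)+nh(\mu)=0$ for some $n\ge0$. So we can normalize $h(\mu)=-1$, and then $h$ is integral. The kernel of $\bar D$ has transcendence degree two. Finally, $D$ preserves $\omega$, so $\bar D$ preserves $u_0\omega_M$. This says that $h(\mu u_0)=0$.
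\end{proof}

We call $h$ the \emph{height} of $D$ at $d$.

\section{Frames and cells}\label{s2}

\begin{definition}\label{frame}
A \emph{frame} of \emph{type} $a\ge1$ is a tuple $\cF=(f,X,Y,Z)$ of eigenvectors in $K$ such that
\begin{enumerate}
\item $K=\CC(f,Y,Z)$, and $\omega$ is a scalar multiple of $\dd f\wedge\dd Y\wedge\dd Z/Z$;
\item $XZ=P(Y,f)$, where $P$ is a coordinate of $\CC[Y,f]$, monic of degree $a$ in $Y$;
\item the characters of $f,X$ generate $\widehat O$, and so do those of $f,Z$.
\end{enumerate}
We put $R_\cF=\CC[f,X,Y,Z]$.
\end{definition}

The definition is symmetric in $X$ and $Z$. By (F2), substitutions $Y\mapsto Y-cf^b$ bring $P$ to the following normal form, which we always assume. If $a=1$, then $P=Y$. If $a>1$, then for some divisor $m\ge2$ of $a$ and some $c\neq0$,
\begin{equation}\label{nf}
P=(Y^m-cf)^{a/m}+\sum_{i+mj<a}c_{ij}Y^if^j.
\end{equation}

Let $d$ be monomial in $f,Y,Z$ with $d(f)>0$. We call $d$ \emph{standard} for $\cF$ if $\bar P=\bar Y^a$. For $a>1$ this means that $m\,d(Y)>d(f)$. If instead $m\,d(Y)=d(f)$, we say that $d$ is \emph{on the floor}. In both cases $a\,d(Y)=d(X)+d(Z)$, and we use $d(f),d(X),d(Z)$ as parameters. Note that $A(d)=d(f)+d(Y)$.

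The monomials in $f,X,Y,Z$ not divisible by $XZ$ form a basis of $R_\cF$, and their leading forms are linearly independent. We call them \emph{basis monomials}.

\begin{lemma}\label{floor}
Let $d$ be standard for $\cF$ or on its floor.
\begin{enumerate}
\item If a degree function $\nu$ is at most $d$ on $f,X,Z$, then it is at most $d$ on $R_\cF$.
\item If $d$ is on the floor, then $(Y,X,Y^m-cf,Z)$, once normalized, is a frame of type $a/m$ with the same ring, and $d$ is standard for it. We call it the \emph{lower frame}.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu(Y)>d(Y)$, then $\nu(XZ)=\nu(P)=a\nu(Y)>d(XZ)$, which is absurd. So $\nu\le d$ on the basis monomials, proving (1). Part (2) is read off from \eqref{nf}.
\end{proof}

A \emph{system} is a triple $(x,y,z)$ of eigenvectors that generate $R$ and have characters $\chi_1,\chi_2,\chi_3$. Linear parts show that any three eigenvectors generating $R$ form a system in some order. By complete reducibility, if an $O$-stable ring is a polynomial ring in one variable over an $O$-stable polynomial subring, then that variable may be chosen to be an eigenvector.

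\begin{definition}
A \emph{cell} of the system $(x,y,z)$ is a frame $(f,x,Y,z)$ with $\CC[f,Y]=\CC[xz,y]$, required to have type $1$ unless $S$ is resonant. Its \emph{vertices} are $x,f,z$.
\end{definition}

For example, $(y,x,xz,z)$ is a cell. The vertices $x,f,z$ restrict to polynomials of degrees $1,a,1$ on $C_1,C_2,C_3$ respectively, and each vanishes on the other two axes. If $a=1$, then $(x,f,z)$ is a system. If $a>1$, then $Y$ has degree $a/m$ on $C_2$ and is a vertex of the lower frame, which is again a cell.

Each vertex $g$ is the first entry of a frame $\cF_g$ such that $R[1/g]=R_{\cF_g}[1/g]$ and every degree function standard for the cell is standard for $\cF_g$. Take the cell itself for $g=f$, and $(g,\,Y,\,Yf/g,\,f/g)$ for $g=x,z$.

Let $\cG$ be the group generated by the automorphisms listed in Theorem~\ref{comm}. Every system is $\sigma(x_1,x_2,x_3)$ for a unique $\sigma\in\Aut^O(R)$. We call the coset $\sigma\cG$ the \emph{class} of the system and of its cells. Our goal is to show that there is only one class.

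\begin{lemma}\label{share}
Cells with a common vertex have the same class.
\end{lemma}

\begin{proof}
Systems with a common member have the same class by the definition of $\cG$. This leaves the case of cells $(f,X_i,Y_i,Z_i)$, $i=1,2$, of type $a>1$. By (F3), $P_2(Y)=\gamma P_1(\alpha Y+\beta)$ over $\CC(f)$. By \eqref{nf} and a comparison of characters, neither $P_i$ has a term in $Y^{a-1}$. Hence $\beta=0$ and $\gamma=\alpha^{-a}$. Both $P_i$ present $\CC[C_2]$ over $\CC[f]$, so their discriminants agree up to a scalar, and $\alpha\in\CC^\times$.

After rescaling, some automorphism $\tau$ therefore takes the first cell to the second. It commutes with $O$, because $fY_i$ has the character of $\omega$. If $\sigma_1,\sigma_2$ define the two systems, then $\sigma_1^{-1}\tau\sigma_1$ fixes $\sigma_1^{-1}(f)$ and so lies in $\cG$. Also $\tau\sigma_1$ and $\sigma_2$ agree on $x_1$. Thus $\sigma_1\cG=\tau\sigma_1\cG=\sigma_2\cG$.
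\end{proof}

A degree function is \emph{good} for a cell if it is standard and positive on the vertices. It is then proper and $O$-invariant.

\begin{lemma}\label{lift}
Let $d$ be proper and $O$-invariant. Let $f,X,Y,Z\in R$ be eigenvectors whose leading forms generate $\gr_dR$ subject only to $\bar X\bar Z=\bar Y^a$. Suppose that $O_2$ fixes $f$, and also $Y$ if $a>1$. Then $d$ is good for a cell with first entry $f$ and the same four leading forms, up to exchanging $X$ and $Z$.
\end{lemma}

\begin{proof}
The four elements generate $R$, and the case $a=1$ is clear. Let $a>1$. Write $XZ=Y^a+X\alpha+Z\beta+Q(Y,f)$, where the last three terms have lower degree. Replacing $X,Z$ by $X-\beta,Z-\alpha$ lowers the degree of the terms on the right that involve $X$ or $Z$. As $d$ is proper, finitely many such steps give $XZ=P(Y,f)$.

This hypersurface is $\bA^3$. Its smoothness, factoriality and Euler characteristic show respectively that the curve $P=0$ is smooth, irreducible, and of Euler characteristic $1$. So the curve is a line. By (F1), $\CC[Y,f]=\CC[XZ,y]$ for an eigenvector $y$, and $R=\CC[X,y,Z]$. Since $O_2$ fixes $y$ and $XZ$, the index $2$ is resonant.
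\end{proof}

\begin{lemma}\label{same}
Let $d$ be generic and good for a cell $(f,x,Y,z)$. Let $g$ be a vertex of a second cell. If $\bar g$ is a scalar multiple of $\bar x$, $\bar f$ or $\bar z$, then the two cells have the same class.
\end{lemma}

\begin{proof}
Suppose $\bar g=c\bar x$. Then $g$ has character $\chi_1$, so it is the first member of a system. The lower basis monomials in $g$ are monomials in $f,Y,z$. Hence $g\equiv cx+q(y)\pmod z$ and $R/(z)=\CC[g][y]$. By (F1) over $\CC[g]$, the elements $g$ and $z$ lie in a common system, which proves the claim. The case $\bar g=c\bar z$ is symmetric.

If $\bar g=c\bar f$, then Lemma~\ref{lift} gives a cell with vertex $g$ and another vertex whose leading form is $\bar x$. Apply the first case and Lemma~\ref{share}.
\end{proof}

The \emph{radii} of a proper degree function $d$ are
\[\rho_i(d)=\inf\{\,d(b)/\deg(b|_{C_i}) : b\in R,\ b|_{C_i}\text{ nonconstant}\,\}.\]
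They are monotone in $d$.

\begin{lemma}\label{radii}
Let $d$ be good for a cell $(f,x,Y,z)$ of type $a$.
\begin{enumerate}
\item The radii of $d$ are $(d(x),d(f)/a,d(z))$. If $b\in R$ has leading form $c\bar f^{\,n}$, then $d(b)=\rho_2(d)\deg(b|_{C_2})$.
\item Any smaller positive radii are those of a good $d'\le d$ for a cell of the same class.
\item If $\nu\le d$ is proper, then there is a good $d'$ for a cell of the same class such that $\nu\le d'\le d$ and $d'=\nu$ on the vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r_1,r_2,r_3$ be the proposed radii. Every basis monomial $u$ satisfies $d(u)\ge r_i\deg(u|_{C_i})$, with equality only for powers of the vertex belonging to $C_i$. Both claims follow.

(2), (3) Lower $d(f)$ to the desired value; this keeps $d$ standard. Then lower $d(x)$ and $d(z)$. On reaching the floor, pass to the lower frame, which leaves the radii unchanged, and repeat. The type drops each time, so the process ends. In (3), Lemma~\ref{floor}(1) maintains the inequality $\nu\le d'$.
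\end{proof}

\section{Toric degenerations}\label{s3}

Fix a frame $\cF=(f,X,Y,Z)$ of type $a$, and let $M$ be generated by $f,Y,Z$. For standard $d$ we identify $\bar X$ with $Y^a/Z\in M$. Define $h_1,h_2\colon M\to\ZZ$ by their values on $(f,\bar X,Y,Z)$:
\[h_1=(0,a,1,0),\qquad h_2=(0,0,1,a).\]
Put $\sigma_0=\{u\in M:h_1(u),h_2(u)\ge0\}$ and $u_0=fY$. Up to a scalar, $\omega=u_0\omega_M$.

\begin{definition}
Let $d$ be standard for $\cF$ or on its floor. We call $d$ \emph{admissible} if $R[1/s]=R_\cF[1/s']$ for some $s\in R$ and $s'\in R_\cF$ whose leading forms are scalar multiples of positive powers of $\bar f$.
\end{definition}

If $d$ is admissible and standard, then $(\gr_dR)[1/\bar s]=\CC[\sigma_0]$. If $d$ is also generic, then by Lemma~\ref{root} the height $h$ of an LND is $h_1$ or $h_2$, or else satisfies $h(f)>0$. In the last case we call $h$ \emph{horizontal}.

\begin{theorem}\label{exit}
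Let $d$ be generic, proper, standard and admissible. Suppose that an LND $D$ of $R$ has horizontal height $h_3$ at $d$, and put $\sigma=\{u\in\sigma_0:h_3(u)\ge0\}$. Then $\gr_dR=\CC[\sigma]$, and $d$ is good for a cell having a vertex with leading form $\bar f$.
\end{theorem}

We do not know in advance that $\gr_dR$ is finitely generated. The proof uses the topology of $\bA^3$ in place of that information.

\begin{proof}
\emph{Step 1: an integral approximation.}
Let $b=b_0D^{h_3(\bar s)}(s)$, where $b_0\in\ker D$ is nonconstant. Then $h_3(\bar b)=0$. Raise $d(X)$ and $d(Z)$ slightly and rescale, to obtain a proper standard function $d'$ with integer values for which $\bar s,\bar s',\bar b,\bar D$ are unchanged.

We can arrange that $d'$ maps each lattice $\ker h_i$ onto $\ZZ$. Indeed, $\ker h_3$ has cyclic cokernel in $M/\langle f\rangle$, so some $d_0\colon M\to\ZZ$ takes the value $1$ on $f$ and on an element of $\ker h_3$. Take $d'=d_0+Nd_1$, where $d_1$ is a general integral point of the permitted open cone and $N$ is large and sufficiently divisible.

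Write $d'=w_1h_1+w_2h_2+w_3h_3$ on $M$. No $w_i$ vanishes, because $d$ is generic. From $d'(f)>0$ we get $w_3>0$. Since $d'(b)>0$, we may assume that $w_1>0$.

\emph{Step 2: a partial compactification.}
Let $F_n=\{r\in R:d'(r)\le n\}$ and $\cR=\bigoplus F_nt^n$, and write $\tilde r=rt^{d'(r)}$. Put $\bar R=\cR/(t)=\gr_{d'}R$. Local nilpotence of $\bar D$ gives $\bar R\subseteq\CC[\sigma]$.

By admissibility, $\cR[1/\tilde s]$ is finitely generated. The ideal (F4) of $\cR$ is stable under automorphisms, hence under the LND of $\cR$ induced by $D$. So $\cR[1/\tilde b]$ is also finitely generated. Likewise, the ideal of all $g\in\bar R$ with $\bar R[1/g]=\CC[\sigma][1/g]$ is $\bar D$-stable and contains $\bar s$, so it contains $\bar b$.

Thus the open set $D_+(t)\cup D_+(\tilde s)\cup D_+(\tilde b)$ of $\Proj\cR$ is a quasi-projective variety containing $\bA^3=D_+(t)$. After deleting finitely many boundary points we obtain $V=\bA^3\sqcup H^\circ$, where $H^\circ$ is the quotient by $\mathbb G_m$ of the union of the torus orbits of dimension at least two in $\Spec\CC[\sigma]$. That union is smooth, and $\mathbb G_m$ acts freely on it by Step 1. So $V$ and $H^\circ$ are smooth, and $d'$ is the order of pole along $H^\circ$.

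The surface $H^\circ$ is toric, with three rays $h_1,h_2,h_3$ satisfying $\sum w_ih_i=0$. Complete it to a toric surface $T$ whose fan contains the cones $\langle h_1,h_2\rangle$ and $\langle h_2,h_3\rangle$, adding a fourth ray only if $w_2<0$. Let $\Gamma\subset T$ be the curve belonging to $h_2$. Then $\Gamma^2$ has the sign of $w_2$.

\emph{Step 3: a boundary divisor.}
Choose a smooth projective $\bar V\supset V$ such that $\partial=\bar V\setminus\bA^3=H\cup\bigcup_iE_i$ has simple normal crossings and the closure $H$ of $H^\circ$ has a morphism to $T$ extending the inclusion. Let $\gamma$ be the pullback of the $\QQ$-divisor $\Gamma$ to $H$. It has degree zero on every curve in $H\setminus H^\circ$. By Mayer--Vietoris, it extends to a class in $H^2(\partial,\QQ)$ that vanishes on all the $E_i$.

Since $H^3_c(\bA^3)=0$, this class extends to $\bar V$. Since $H^2(\bA^3)=0$, it is represented by a $\QQ$-divisor
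\[\lambda=cH+\sum c_iE_i,\qquad \lambda|_H\equiv\gamma,\qquad\lambda|_{E_i}\equiv0.\]

For sufficiently divisible $n$, the linear system $F_n$ has no base points on $V$, because it contains $1$ and suitable powers of $s$ and $b$. Resolve its base locus by blowing up outside $V$, and pull back $\lambda$; the displayed properties persist. Let $L_n=nH+L_n'$ be the polar divisor of $F_n$, which is nef. Expanding $\lambda^2L_n$ in two ways gives
\[c\,(\gamma\cdot L_n)=n\gamma^2.\]
As $\gamma\cdot L_n\ge0$, the number $c$ has the sign of $w_2$.

\emph{Step 4: $w_2$ is positive.}
We use an orthogonality estimate in the manner of \cite{BDPP}. Since $d'$ is proper, $\dim F_n=O(n^3)$. Apply the approximation theorem for semigroups \cite{KK} to the initial monomials of $\bar R$. It gives $v>0$ with $\dim\bar R_n\sim vn^2/2$, and it shows that the powers of the subspace $\bar R_n$ satisfy
\[\lim_{k\to\infty}2\dim(\bar R_n)^k/k^2\ge(v-o(1))n^2.\]
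Now $H^0(kL_n)\subseteq F_{kn}$ and $(\bar R_n)^k\subseteq H^0(kL_n|_H)$. Therefore
\[L_n^3\le vn^3,\qquad HL_n^2\ge(v-o(1))n^2.\]

The space $F_n$ contains all polynomials of degree at most $\varepsilon n$, for a fixed $\varepsilon>0$. Hence $\lambda\le cH+(N/n)L_n'$ with $N$ independent of $n$. If $c<0$, then for large $n$
\[0\le n(\gamma\cdot L_n)=\lambda L_n^2\le c\,HL_n^2+\frac Nn(L_n^3-nHL_n^2)\le(cv+o(1))n^2<0,\]
which is absurd. So $c$ and $w_2$ are positive, and $\gamma$ is nef and big.

\emph{Step 5: lifting monomials.}
On a general very ample surface in $\bar V$, the class $\lambda$ has positive square and is orthogonal to the $E_i$. By the Hodge index theorem, the $E_i$ have a negative definite intersection matrix there. The divisor $\sum c_iE_i=\lambda-cH$ meets each of them nonpositively, so all $c_i\ge0$. Thus $\lambda$ is effective and nef on its support. It is therefore nef, and it is big because $\lambda^3=c\gamma^2>0$. Rescale it so that $c=1$.

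Let $u\in\sigma$ and $n=d'(uu_0)$. The Kawamata--Viehweg theorem \cite{La} gives $H^1(K_{\bar V}+\lceil n\lambda\rceil)=0$. So the residue map
\[H^0(K_{\bar V}+H+\lceil n\lambda\rceil)\longrightarrow H^0(K_H+\lceil n\lambda\rceil|_H)\]
is onto. We claim that the residue of $uu_0\omega_M$ lies in its target.

The restriction to $H$ of $\operatorname{div}(uu_0)+n\lambda$ has degree zero on the curves contracted in $T$. So it is the pullback of the toric divisor with coefficients $h_i(uu_0)$. These are positive, since $h_i(u_0)=1$ for all $i$. The residue of $\omega_M$ has at most simple poles, all lying over the toric boundary. Hence the section in question has order greater than $-1$ along every curve of $H$. Its orders are integers, and the claim follows.

A preimage of this section has the form $r\omega$ with $r\in R$, and $\bar r$ is a scalar multiple of $u$. Therefore $\bar R=\CC[\sigma]$.

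As $d'$ approaches $d$ up to scale, the lifts of a finite generating set of $\sigma$ stay in a fixed finite-dimensional subspace of $R$. On that subspace $d$ and $d'$ have the same leading monomials once they are close enough. So $\gr_dR=\CC[\sigma]$.

\emph{Step 6: the singularities.}
The variety $W=\Spec\CC[\sigma]$ is a quotient $\CC^3/G$ by a finite diagonal group without reflections. It is Gorenstein, because $h_i(u_0)=1$. Along each of its three one-dimensional torus orbits it is transversally of type $A_{k-1}$, for some $k\ge1$ depending on the orbit. Away from these orbits and the origin it is smooth.

The family $t\colon\Spec\cR\to\bA^1$ has special fiber $W$. Its grading is positive, so its Milnor fiber at the origin has the homotopy type of $\bA^3$. By Lefschetz duality, the boundary of that Milnor fiber is a homology $5$-sphere. The nearby cycle complex $\psi=\psi_t\ZZ$ thus satisfies $H^2(W\setminus0,\psi)=0$.

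On $W\setminus0$ we have $\mathcal H^0\psi=\ZZ$ and $\mathcal H^1\psi=0$, while $\mathcal H^2\psi$ consists of the local systems of vanishing lattices along the three orbits. Since $H^3(W\setminus0,\QQ)=0$, the hypercohomology spectral sequence gives
\begin{equation}\label{van}
H^2(W\setminus0,\ZZ)=0,\qquad H^0(W\setminus0,\mathcal H^2\psi)=0.
\end{equation}
The first equality says that the finite abelian group $\pi_1(W\setminus0)$ is trivial. So $G$ is generated by the pointwise stabilizers of the three coordinate axes.

The group $O$ acts on the family, and on $W$ it acts through the torus. No nontrivial element fixes a divisor of $W$, since that divisor would deform to a fixed surface in $\bA^3$. Hence each $C_i$ degenerates to the closure of one of the three orbits. Let $O'\supseteq O_i$ be the pointwise stabilizer of that orbit. Near a general point of it, equivariant versality puts the family in the form
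\[\xi\eta=w^k+\sum_{j\le k-2}c_j(\tau,t)w^j,\]
where $O'$ acts diagonally and fixes $t$ and the coordinate $\tau$ along the orbit. The relative volume form $\dd\xi\wedge\dd w\wedge\dd\tau/\xi$ shows that $O'$ acts on $w$ by the determinant character.

Suppose $i$ is not resonant, so that $\phi_i$ moves $w$. Each nearby smooth slice contains a nonempty finite set of fixed points of $\phi_i$, all with $w=0$. On a smooth conic $\xi\eta=c_0$, the map $\phi_i$ fixes every point or none. So $w=0$ is a root of the right side, and $C_i$ is locally $\xi=\eta=w=0$. It follows that $O'=O_i$, so no other $C_j$ degenerates to this orbit.

Moreover, monodromy along the orbit permutes the $k$ roots and commutes with $\phi_i$. It therefore fixes $w=0$, the only root fixed by $\phi_i$. The rational vanishing cohomology is the reduced permutation representation on the roots, so \eqref{van} forces $k=1$.

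Thus $W$ is smooth along the two orbits belonging to $C_1$ and $C_3$, and $C_2$ degenerates to the third. So $G$ is the stabilizer of the third axis, and $W$ is the product of a line with an $A_{k-1}$ surface. If $k>1$, then $2$ is resonant and $O_2$ fixes $w$. Lemma~\ref{lift} now gives a cell for which $d$ is good. The leading forms of its vertices are the primitive generators of the rays of $\sigma$, and $\bar f$ is one of these.
\end{proof}

\section{Reduction of degrees}\label{s4}

In this section $\nu$ is a fixed generic degree function that is good for some cell. A function $d$ that is standard for a frame $(f,X,Y,Z)$, or on its floor, is \emph{tight} if it agrees with $\nu$ on $f,X,Z$.

Let $d$ be tight and admissible. By Lemma~\ref{floor}(1), we have $\nu\le d$, with equality on $s$ and $s'$. If $d$ is standard, then also $\nu(Y)=d(Y)$.

Any two vertices of the cell of $\nu$ are killed by a common LND: use $x\partial_Y+P_Y\partial_z$, $z\partial_Y+P_Y\partial_x$, or $\partial/\partial y$. For one of these three, say $D$, the $\nu$-leading part does not kill the $\nu$-leading form of $s$. Then
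\begin{equation}\label{big}
\deg_dD\ge d(Ds)-d(s)\ge\nu(Ds)-\nu(s)=\deg_\nu D.
\end{equation}

By a \emph{raising} of $d$ we mean a linear family $d_\epsilon$ of standard functions, with $\epsilon>0$ small, that tends to $d$ and is generic for all but countably many $\epsilon$. We require that $d_\epsilon(f)=d(f)$, $d_\epsilon(X)\ge d(X)$ and $d_\epsilon(Z)\ge d(Z)$. Its members are admissible and at least $\nu$.

\begin{lemma}\label{dich}
Let $d\ne\nu$ be tight and admissible, and let $D$ be a nonzero LND with $\deg_dD\ge\deg_\nu D$. Then one of the following holds.
\begin{enumerate}
\item Along some raising of $d$, the height of $D$ is horizontal.
\item The function $d$ is standard and, up to exchanging $X$ and $Z$, we have $\nu(Y-cf^jZ^k)<\nu(Y)$ for some $c\in\CC^\times$, $j\in\ZZ$ and $k\ge1$ with $ak\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be the leading part of $D$ at $d$. The forms $\bar b$ with $\nu(b)<d(b)$ span a nonzero ideal of $\gr_dR$. It is $\delta$-stable, because for such $b$ we have $\nu(Db)<d(b)+\deg_dD$. So it contains a nonzero homogeneous $\kappa\in\ker\delta$. At any nearby generic function, the height of $D$ vanishes on the leading monomial of $\kappa$.

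Suppose $d$ is on the floor. Then $\kappa$ is $f^jX^kq$ or $f^jZ^kq$, where $k\ge0$ and $q\in\CC[Y,f]$ is homogeneous. By tightness, $q$ involves $Y$. After raising, the leading monomial of $\kappa$ is divisible by $Y$, so neither $h_1$ nor $h_2$ vanishes on it. This gives (1).

Suppose $d$ is standard. Then $d=\nu$ on $M$, and $d$ is not generic because $d\neq\nu$. A monomial of degree zero has a scalar as its $\nu$-leading form, so it is $O$-invariant. As $\widehat O$ is not cyclic, Definition~\ref{frame}(3) shows that no primitive element of $\ker h_1$ or $\ker h_2$ is invariant. So the kernel of $d$ on $M$ is generated by one monomial $\zeta$, and $h_1(\zeta),h_2(\zeta)\ne0$. We may assume that $h_1(\zeta)>0$.

The element $\kappa$ is a monomial times a polynomial in $\zeta$ with at least two terms. If $h_2(\zeta)>0$, then raising makes $\zeta$ positive, so both $h_i$ are positive on the leading monomial of $\kappa$. Again (1) holds.

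Assume that $h_2(\zeta)<0$ and that (1) fails. A raising can give $\zeta$ either sign. Looking at the two extreme terms of $\kappa$, we see that $h_1$ and $h_2$ both occur as heights. Thus $\delta(\zeta)\ne0$, and neither toric divisor $E_1,E_2$ of $\Spec\CC[\sigma_0]$ is $\delta$-stable.

Let $K_0$ be the fraction field of $\ker\delta$, and let $r\in\gr_dR$ be homogeneous with $\delta r\ne0=\delta^2r$. Then $\CC(M)=K_0(r)$. No nonzero element of $\ker\delta$ vanishes on $E_i$, since the components of its zero set are $\delta$-stable. So $E_1$ and $E_2$ define distinct finite places of $K_0[r]$.

The homogeneous fractions of degree zero in $\CC(M)$ form the field $\CC(\zeta)$, which meets $K_0$ only in $\CC$. It follows that $\CC(\zeta)=\CC(r^n/\kappa_0)$ for some $n\ge1$ and some homogeneous $\kappa_0\in K_0$. The map $r\mapsto r^n/\kappa_0$ ramifies at no more than one finite place. Hence the zero of $\zeta$ along $E_1$ or its pole along $E_2$ is simple.

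By symmetry, say $h_1(\zeta)=1$. Then $\zeta=Y/(f^jZ^k)$ with $1-ak=h_2(\zeta)<0$. Taking $c$ to be the $\nu$-leading form of $\zeta$ gives (2).
\end{proof}

In case (2) we make the following \emph{move}. Replace $Y$ by $Y'=Y-cf^jZ^k$ and $X$ by $X'=P(Y',f)/Z$. This gives a frame for which $d$ is standard, and it does not change $R_\cF[1/f]$. Now $\nu(X')<d(X')$. Keeping $d(f)$ and $d(Z)$ fixed, lower $d(X')$ to $\nu(X')$.

It may happen that the floor is reached strictly before this value. At that point $\nu(P)<d(P)$, so the two terms of the binomial in \eqref{nf} have the same $\nu$-leading form. In particular $\nu(Y')=d(Y')$. We then \emph{cross the floor}: we pass to the lower frame and continue lowering $d(X')$ in the same way. From then on, the leading form of the old first entry is a scalar multiple of the $m$th power of the new one.

A move preserves admissibility. Indeed, at the substitution we multiply $s$ and $s'$ by $f$ and clear denominators. During the lowering, a leading form that is a power of the first entry remains one. So a move produces a new tight admissible function, smaller than the old one on $R$, with strictly smaller $A$.

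\begin{lemma}\label{stop}
The moves can be chosen so that they do not continue indefinitely.
\end{lemma}

\begin{proof}
Crossing a floor lowers the type, so eventually $f$ is fixed. Let $\Lambda$ be the quotient of the value group of $\nu$ by its intersection with $\QQ\nu(f)$. This is a free abelian group. A move that keeps $Z$ fixed requires $\nu(X)=(ak-1)\nu(Z)\ne0$ in $\Lambda$. If $ak=2$, either of $X,Z$ may be kept, and we keep the same one as before. Whenever the kept element changes, its value in $\Lambda$ is therefore divided by an integer at least $2$. So eventually the same element, say $Z$, is always kept.

Expand $f,Y,Z$ as series in the monomials defining $\nu$. Each is its leading term times a series supported on one finitely generated monoid, whose generators have negative degree. Every later $Y'$ is then supported on a fixed translate of this monoid. The values $\nu(Y')$ decrease strictly, so infinitely many moves would send them to $-\infty$. But $\nu(f)+\nu(Y')\ge A(\nu)$ by \eqref{jac}.
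\end{proof}

\begin{proposition}\label{descent}
Let $d\ge\nu$ be good for a cell whose class differs from that of the cell of $\nu$. Then there are cells $\mathcal C',\mathcal C''$ of different classes, with first entries $F,f$, and degree functions $\nu\le e\le d'\le d$ such that
\begin{enumerate}
\item $d'$ is good for $\mathcal C'$, and $e$ is standard for $\mathcal C''$ or on its floor;
\item $e(F)=d'(F)$, and the $e$-leading form of $F$ is $c\bar f^{\,n}$ for some $c\in\CC^\times$ and $n\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{radii}(3) we may assume that $d$ is tight. By Lemma~\ref{same}, $d\ne\nu$. Choose $D$ satisfying \eqref{big}. As in the proof of Lemma~\ref{dich}, the kernel of $d$ on monomials has rank one, so $D$ has at most two heights at nearby generic functions. These define facets of the simplicial cone of the cell, and hence vanish on a common vertex $g$. In the frame $\cF_g$ neither height is horizontal. So Lemma~\ref{dich} provides a move.

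Make moves for as long as possible, arriving at a function $e$ and a frame with first entry $f_1$. Then
\[\nu\le e\le d,\qquad A(e)<A(d),\qquad e(g)=d(g),\qquad \bar g=c\bar f_1^{\,n},\]
where $n=1$ unless a floor was crossed. Some LND has horizontal height along a raising $e_\epsilon$. This follows from Lemma~\ref{dich} if $e\ne\nu$. If $e=\nu$, use the constant family and the derivation chosen before \eqref{big}.

By Theorem~\ref{exit}, each generic $e_\epsilon$ is good for a cell $\mathcal C''$ having a vertex with leading form $\bar f_1$. The entries of these cells have bounded $\nu$-degree. They lie in a finite-dimensional space, on which leading monomials do not depend on small $\epsilon$. So one cell $\mathcal C''$ serves for all small $\epsilon$, and $e$ is standard for it or on its floor.

If $\mathcal C''$ has the class of the cell we started from, repeat the argument with $e$ in place of $d$, passing to the lower frame if necessary. This cannot go on forever. Indeed, for a tight good function, $A$ is the $\nu$-degree of an element of $R$, and only finitely many such degrees lie below a given bound.

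So at some stage the class changes. Then $n\ge2$ by Lemma~\ref{same}. Hence a floor was crossed, and $g$ is the first entry $F$ of its cell $\mathcal C'$. Comparing characters shows that the vertex of $\mathcal C''$ with leading form $\bar f_1$ is its first entry $f$. Finally, $e\le e_\epsilon$ and $e(f)=e_\epsilon(f)$, so $F$ has leading form $c\bar f^{\,n}$ at $e$ as well.
\end{proof}

\section{Generators}\label{s5}

If $S$ is not resonant, then no floor is ever crossed, and Proposition~\ref{descent} already shows that there is only one class. In general we rule out its conclusion by minimizing the second radius.

\begin{proof}[Proof of Theorem~\ref{comm}]
Suppose there is more than one class. Fix $\QQ$-independent positive numbers $c_1,c_3$, and a good function whose first and third radii are $c_1,c_3$. By Lemma~\ref{floor}(1), it is bounded above by a good function for a cell of another class, with radii $(C,s_1,C)$ for some large $C$ and $s_1$.

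Let $\Sigma$ be the set of $s\in(0,s_1]$ for which there are good functions $e\le d$, for cells of different classes, with radii $(c_1,s,c_3)$ and $(C,s,C)$ respectively. We reach a contradiction in three steps.

\emph{The set $\Sigma$ is nonempty and has no least element.}
Take either the initial pair, with $s=s_1$, or a pair witnessing $s\in\Sigma$. Lower the second radius of the smaller function to make it generic, call the result $\nu$, and apply Proposition~\ref{descent}. In its notation, multiply both $e(f)$ and $d'(F)$ by $1-\eta$ for a small $\eta>0$, leaving the other vertices alone. Both functions are now good.

The $e$-leading form of $F$ is still $c\bar f^{\,n}$, so $e(F)=d'(F)$ still holds. Hence $e\le d'$ by Lemma~\ref{floor}(1). By Lemma~\ref{radii}(1), the two functions have the same second radius $s'$, and $s'<s$. By monotonicity, the other radii of $e$ are at least $c_1,c_3$, and those of $d'$ are at most $C$. Lower the former by Lemma~\ref{radii}(2) and raise the latter. This shows that $s'\in\Sigma$.

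\emph{The set $\Sigma$ is bounded away from zero.}
Let $e\le d$ witness $s\in\Sigma$, with cells $(f,x,Y,z)$ and $(F,x',Y',z')$, and let $a$ be the type of the second. Then $d(F)=as$ and $d(Y')=2C/a$. Put $g=F$ if $a=1$. Otherwise let $g$ be whichever of $F,Y'$ has the smaller degree. Then $g$ is the first entry of a cell in the class of the second, and
\[e(g)\le d(g)\le\max\{s,\sqrt{2Cs}\}.\]

If $s$ is small, this is less than $c_1$ and $c_3$, and so $g\in\CC[f,Y]=\CC[xz,y]$. A general fiber of $g$ in $\bA^3$ is a smooth surface $XZ=P(Y)$, which contains an open affine plane. It maps onto the corresponding fiber of $g$ in $\Spec\CC[xz,y]$. That smooth curve is therefore a line. By (F1), $g$ is a coordinate of $\CC[xz,y]$, and it is nonconstant on $C_2$. So $g$ is a vertex of a cell of the system $(x,y,z)$. This contradicts Lemma~\ref{share}.

\emph{The set $\Sigma$ has a least element.}
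For a good function on a cell $(f,x,Y,z)$ of type $a>1$, we have
\[a\rho_2=d(f)<m\,d(Y)\le\rho_1+\rho_3.\]
By the previous step, the types of both cells in a witnessing pair are thus bounded. So the degrees under $e$ of $f,x,Y,z$ are bounded away from zero, while $e(F)$ is bounded above. Only finitely many sets of exponents can therefore occur in the expansion of $F$ in basis monomials.

Fix the two cells and decrease $s$. Both functions stay good, and the inequalities $e(x'),e(z')\le C$ persist. So $e\le d$ holds exactly as long as $e(F)\le as$. This is a closed condition on $s$, depending only on the two types and on the exponents occurring in $F$. Hence each pair of cells has a least permitted value of $s$, and only finitely many such values arise. The smallest is a least element of $\Sigma$, contradicting the first step.

There is thus only one class, and $\Aut^O(R)=\cG$.
\end{proof}

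\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
The theorem follows from Theorem~\ref{comm} and Lemma~\ref{twist}. In $\kk_p[x_1,x_2,x_3]$ we have $p_{12}=p_{13}=p_{23}=p$. So $O$ is small, the index $2$ is resonant, and $\det\phi_1=p^2$. Hypothesis~\ref{hyp} therefore holds when $p\ne\pm1$.
\end{proof}

\section{Questions and comments}\label{s6}

The assumption that $S$ is not Calabi--Yau enters through Step 6 of the proof of Theorem~\ref{exit}, where it leaves the toric degeneration with at most one singular curve. When all three indices are resonant, that argument allows several singular curves, and a larger supply of cells would be needed.

\begin{question}
\begin{enumerate}
\item What are generators of $\Aut(S)$ when $S$ is Calabi--Yau, in particular for $S=\kk_{-1}[x_1,x_2,x_3]$?
\item Which relations hold among the generators in Theorem~\ref{main}? Is every finite subgroup of $\Aut(S)$ conjugate to a group of graded automorphisms?
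\item Is there a version of Theorem~\ref{exit} for $R[t]$, with $O$ acting trivially on $t$? It would bear on whether $\kk_p[x_1,x_2,x_3]$ is cancellative, the other problem about this ring recorded in \cite{CGWZ1}.
\end{enumerate}
\end{question}

\end{document}
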